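\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The supercritical complex Ginzburg--Landau equation]
{Global well-posedness of the complex Ginzburg--Landau equation
beyond the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=e^{i\theta}(\Delta u-|u|^{p-1}u)$, $|\theta|<\pi/2$, with
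Dirichlet conditions on an arbitrary open set $\Omega\subset\R^N$, $N\ge3$.
We prove global regularity for all bounded data when
$(N-2)(1-\cos\theta)(p-1)\le4$. For every $\theta$, this range extends strictly
beyond the energy-critical exponent. The solutions satisfy
$\|u(t)\|_\infty\le Ct^{-1/(p-1)}$, with $C$ independent of the data and of
$\Omega$. On $\R^N$ and on bounded or exterior $C^1$ domains we obtain global
regularity for further exponents, including every $p>1$ when $N=3$ and
$|\tan\theta|\le2$. We deduce global well-posedness and decay in the critical
Lebesgue space. The proofs rest on two monotonicity formulas.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$ and $p>1$, and let $\Omega\subset\R^N$ be open. We consider
\begin{equation}\label{cgl}
u_t=z\bigl(\Delta u-f(u)\bigr),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
\qquad f(u)=|u|^{p-1}u,
\end{equation}
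where $z=a+ib$ and $a>0$. After rescaling time we assume $|z|=1$. Put
\[
F(u)=\frac{|u|^{p+1}}{p+1},\quad e(u)=\frac12|\nabla u|^2+F(u),\quad
E(u)=\int e(u),\quad \beta=\frac1{p-1},\quad s_c=\frac N2-2\beta .
\]
The scaling $u\mapsto\lambda^{2\beta}u(\lambda^2t,\lambda x)$ preserves the
equation and the $\dot H^{s_c}$ norm. The problem is energy-critical if $s_c=1$,
that is, if $p=\frac{N+2}{N-2}$, and energy-supercritical if $s_c>1$. When
$b\ne0$ there is no maximum principle.

\subsection{Previous results}

In the energy-critical case on $\R^N$, global well-posedness is due to Huang and
Wang \cite{HW}; see also \cite{CGZ}. Cheng, Guo, Zheng and Zheng \cite{CGZZ}
proved global well-posedness and decay in $\dot H^1_D(\Omega)$ when
$N\in\{3,4,5\}$ and $\Omega$ is the exterior of a smooth compact strictly convex
obstacle. Here $\dot H^1_D$ is the completion of $C_c^\infty(\Omega)$ in the norm
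$\|\nabla\cdot\|_2$. Recently Cheng, Lyu, Sun and Zheng \cite{CLSZ} treated
three-dimensional manifolds for $p\le5$, that is, $s_c\le1$, by energy methods.
On compact manifolds they obtain $\|u(t)\|_\infty\le C(u_0)t^{-\beta}$ for large $t$.

Global solutions in $L^2$-based classes exist for all $p$ by compactness
\cite{DGL,GV,COSY}, but this gives neither boundedness nor uniqueness. For large
data and $s_c>1$, we know of two methods that give more.
\begin{itemize}
\item The $L^q$ norm is nonincreasing if $q\ge2$ and $(1-a)q\le2$. This gives global
regularity for $s_c<Na/2$. See Doering, Gibbon and Levermore \cite{DGL} and Ginibre
and Velo \cite{GV}; for domains and the endpoint, see the work of Matsumoto and
Tanaka \cite{MT}.
\item The map $zf$ is monotone if $a\ge\frac{p-1}{p+1}$. This gives unique global
strong $L^2$ solutions (Okazawa and Yokota \cite{OY}).
\end{itemize}
Neither method reaches any supercritical exponent when $a\le2/N$. For fixed
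$z\neq1$, both cover only a bounded range of $p$.

\subsection{New results}

Define
\begin{equation}\label{mu}
\kappa=\max\Bigl\{0,\,1-\frac2{\sqrt{p+1}}\Bigr\},\qquad
\mu=\sqrt{1+\kappa^2b^2}\in[1,\sqrt2).
\end{equation}
We work under either of the following hypotheses.
\begin{itemize}
\item[(A)] $\Omega$ is an arbitrary open set, and
\[
s_c\le1+\frac{N-2}2\,a,\qquad\text{equivalently}\qquad (N-2)(1-a)(p-1)\le4 .
\]
\item[(B)] $\Omega$ is $\R^N$ or a $C^1$ domain with compact boundary, and
\[
s_c<1+\frac{Na}{2\mu}.
\]
\end{itemize}
Solutions are understood in the mild sense; see Section \ref{sec:pre}.

\begin{theorem}\label{thm1}
Assume {\rm(A)} or {\rm(B)}. For every $u_0\in L^\infty(\Omega)$, problem
\eqref{cgl} has a unique global bounded solution. For all $t>0$,
\begin{align}
\|u(t)\|_\infty&\le C(N,p,z)\,t^{-\beta}&&\text{under {\rm(A)}},\label{ubA}\\
\|u(t)\|_\infty&\le C(N,p,z,\Omega)\,\min\{t,1\}^{-\beta}&&\text{under {\rm(B)}}.\label{ubB}
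\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm(A)} or {\rm(B)}, and suppose $r:=N(p-1)/2>2$. For every
$u_0\in L^r(\Omega)$, problem \eqref{cgl} has a unique solution in
$C([0,\infty);L^r)\cap L^\infty_{\rm loc}((0,\infty);L^\infty)$. It depends
continuously on $u_0$ in $C([0,T];L^r)$ for each $T<\infty$, obeys the bound of
Theorem \ref{thm1}, and satisfies
\[
\|u(t)\|_r+t^\beta\|u(t)\|_\infty\to0\qquad(t\to\infty).
\]
\end{theorem}

At the energy-critical exponent we recover the main theorem of \cite{CGZZ}, now on
every open set, in every dimension $N\ge3$, and with quantitative bounds.

\begin{theorem}\label{thm3}
Let $p=\frac{N+2}{N-2}$ and let $\Omega$ be any open set. For every
$u_0\in\dot H^1_D(\Omega)$, problem \eqref{cgl} has a unique solution in
$C([0,\infty);\dot H^1_D)$. It satisfies \eqref{ubA} and
\[
\int_0^\infty\!\!\int_\Omega|u|^{\frac{2(N+2)}{N-2}}\le\frac{E(u_0)}a,\qquad
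\lim_{t\to\infty}\|\nabla u(t)\|_2=0 .
\]
The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $\dot H^1_D$ to
$L^\infty(0,\infty;\dot H^1_D)$.
\end{theorem}

The main point is the supercritical range, on which we make three comments.

(i) For every $a>0$, both (A) and (B) contain an interval of energy-supercritical
exponents. Hypothesis (A) contains the classical range $s_c\le Na/2$. For $p\le3$,
the inequality in (B) reads $s_c<1+Na/2$, a gain of one full derivative.

(ii) The inequality in (B) holds for \emph{every} $p>1$ if
\[
(N-2)|b|\le\sqrt{2(N-1)}\;a .
\]
Indeed, in that case $\mu^2\le a^2+2b^2\le a^2N^2/(N-2)^2$, so
$1+Na/(2\mu)\ge N/2>s_c$.

(iii) For example, let $N=3$ and $z=e^{i\pi/3}$. The results cited above give
regularity or uniqueness only for $p\le5$. We obtain both for $p\le9$ on every open
set, and for all $p$ on $\R^3$ and on bounded or exterior $C^1$ domains.

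Spatially constant solutions on $\R^N$ show that the rate in \eqref{ubA} is
optimal. We do not claim that (A) or (B) is optimal. In the excluded case $a=0$,
the defocusing Schr\"odinger equation, smooth solutions can blow up for some
supercritical exponents \cite{MRRS}, even for $N=3$ \cite{BCGS}. Section
\ref{sec:unequal} extends all three theorems to the two-coefficient equation of
\cite{HW}.

\subsection{Method}

The new ingredients are Propositions \ref{mono1} and \ref{mono2}. They are
Gaussian-weighted energy inequalities in the spirit of Giga--Kohn \cite{GK} and
Struwe \cite{St}, whose formulas concern real diffusion. In the first, we widen
the Gaussian by the factor $1/a$ and add a mass term chosen so that the derivative
becomes a sum of squares. We never integrate $\Delta u$ by parts against
$x\cdot\nabla u$, so no boundary term appears. The second formula comes from a
Bochner identity.

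The other tools are adapted from known ones: local $L^2$ estimates as in
\cite{Co,GV}, rescaling to obtain universal bounds as in \cite{PQS}, the critical
local theory of \cite{We,Gi}, and the splitting argument of \cite{Ca,GIP} for decay.

\section{Preliminaries}\label{sec:pre}

We write $\ip vw=\Re(v\bar w)$, summed over components for vectors. Functions on
$\Omega$ are extended by zero. Unless stated otherwise, the constants $C,c>0$
depend only on $N,p,z$. In particular they do not depend on $\Omega$. Set
\[
Q(u)=\ip{\nabla f(u)}{\nabla u}
=|u|^{p-1}\bigl(|\nabla u|^2+(p-1)|\nabla|u||^2\bigr)\ge0 .
\]

\subsection{The semigroup and bounded solutions}

Let $\Delta$ be the Dirichlet Laplacian, with form domain $H^1_0(\Omega)$, and let
$S(t)=e^{tz\Delta}$. The kernel of $e^{t\Delta}$ is dominated by the Euclidean heat
kernel. Gaussian bounds extend to complex times, with constants depending only on
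the real-time constants and the angle (\cite[Theorem 3.4.8]{Da},
\cite[Theorem 7.2]{Ou}). Hence the kernel of $S(t)$ satisfies
\begin{equation}\label{gauss}
|K(t,x,y)|\le Ct^{-N/2}e^{-c|x-y|^2/t}.
\end{equation}
It follows that $S$ is strongly continuous on $L^q$ for $2\le q<\infty$, and that
\begin{equation}\label{smooth}
\|S(t)g\|_{q_2}\le Ct^{-\frac N2(\frac1{q_1}-\frac1{q_2})}\|g\|_{q_1},
\qquad1\le q_1\le q_2\le\infty .
\end{equation}
A solution of \eqref{cgl} means a solution of Duhamel's formula
\[
u(t)=S(t)u_0-z\,\cG f(u)(t),\qquad \cG h(t)=\int_0^tS(t-s)h(s)\,ds .
\]
In the uniqueness class of Theorem \ref{thm2} we only require $u(0)=u_0$ and
Duhamel's formula between positive times.

For $u_0\in L^\infty$, contraction gives a unique bounded solution on a time
interval depending only on $\|u_0\|_\infty$. It continues as long as it stays
bounded. The difference of two solutions $u,\tilde u$ bounded by $M$ on $[0,T]$
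solves a real-linear integral equation with a bounded coefficient. Iterating that
equation gives
\begin{equation}\label{diff}
\sup_{t\le T}\|u(t)-\tilde u(t)\|\le C_{M,T}\|u_0-\tilde u_0\|.
\end{equation}
Here $\|\cdot\|$ may be the norm $\|e^{-|x|}\cdot\|_\infty$ or the $L^q$ norm,
$2\le q<\infty$. In the latter case $u-\tilde u\in C([0,T];L^q)$ whenever the right
side is finite.

We call a bounded solution \emph{regular} if its initial value lies in
$L^2\cap L^\infty$. Then $f(u)\in L^\infty_tL^2_x$, and the Hilbert space theory
of the linear equation gives $u\in C_tL^2\cap L^2_tH^1_0$. Away from the initial
time it also gives $u\in C_tH^1_0$ and $u_t,\Delta u\in L^2_{t,x}$. This holds up
to the initial time if $u_0\in H^1_0$.

Let $\phi$ be a smooth real weight, bounded together with its derivatives. Since
$\phi H^1_0\subset H^1_0$,
\begin{equation}\label{ibp}
\int\phi\ip{\Delta u}v=-\int\phi\ip{\nabla u}{\nabla v}
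-\int\ip{\nabla\phi\cdot\nabla u}v\qquad(v\in H^1_0).
\end{equation}
The function $t\mapsto\int\phi\,e(u)$ is locally absolutely continuous, with
\begin{equation}\label{energy}
\frac d{dt}\int\phi\,e(u)=\int\Bigl[\phi_te(u)-\phi\ip{u_t}{\Delta u-f(u)}
-\ip{u_t}{\nabla\phi\cdot\nabla u}\Bigr].
\end{equation}
For the gradient term, mollify $u$ in time, apply \eqref{ibp} with $v$ the time
derivative of the mollification, and pass to the limit. For the potential term,
use the chain rule. No regularity of $\partial\Omega$ is needed. By \eqref{cgl},
we have $\ip{u_t}{\Delta u-f(u)}=a|u_t|^2$.

\subsection{Two lemmas valid for all $p$}

\begin{lemma}\label{local}
Let $u$ be a regular solution, or a classical solution on $\R^N$, on a time
interval containing $[-4,-1]$. For $y\in\R^N$ put
$m(y)=\int_{-3}^{-1}\int_{B(y,2\sqrt N)}|u|^{p+1}$. Then
\[
m(y)\le C,\qquad
\int_{-2}^{-1}\!\int_{B(y,\sqrt N)}\bigl(e(u)+|u|^2\bigr)\le C\,m(y)^{\frac2{p+1}} .
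\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth and compactly supported in $(-4,-1]\times\R^N$. Fix
an integer $\ell\ge\frac{p+1}{p-1}$ and put $\eta=\chi^\ell$. Testing the equation
with $\eta^2u$ gives
\[
a\iint\eta^2\bigl(|\nabla u|^2+|u|^{p+1}\bigr)
\le\iint\bigl(\eta|\eta_t||u|^2+2\eta|\nabla\eta||u||\nabla u|\bigr).
\]
Absorb the gradient on the right and apply H\"older's inequality. Since
$(\ell-1)(p+1)\ge2\ell$,
\[
\iint\chi^{2\ell}\bigl(|\nabla u|^2+|u|^{p+1}\bigr)
\le C_\chi\iint\chi^{2\ell-2}|u|^2
\le C_\chi\Bigl(\iint\chi^{2\ell}|u|^{p+1}\Bigr)^{\frac2{p+1}} .
\]
As $\frac2{p+1}<1$, the left side is bounded in terms of $\chi$ alone. Taking
$\chi=1$ on $[-3,-1]\times B(y,2\sqrt N)$ proves the first claim. For the second,
take $\chi$ supported in that cylinder and equal to $1$ on
$[-2,-1]\times B(y,\sqrt N)$.
\end{proof}

\begin{lemma}\label{rescale}
There are $\tau_0\in(0,1)$ and $L,c_0>0$, depending only on $N,p,z$, with the
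following property. Let $u$ be a regular solution on $[0,T]$, and put
\[
\Lambda=\sup_{0<t\le T}t^\beta\|u(t)\|_\infty,\qquad T'=\tfrac12(\Lambda/2)^{p-1}.
\]
If $T'\ge1$, there are $x_0\in\R^N$, $0<\lambda\le(T/T')^{1/2}$, and a regular
solution $v$ on $[-T',0]\times\lambda^{-1}(\Omega-x_0)$ such that
\begin{equation}\label{nontrivial}
|v|\le2^{1+\beta},\qquad\int_{B(0,L)}|v(-\tau_0)|^2\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_0$ with $t_0^\beta\|u(t_0)\|_\infty\ge\Lambda/2$, and define $\lambda$
by $\lambda^{-2\beta}=\|u(t_0)\|_\infty$. Then $\lambda^2T'\le t_0/2$. Put
$v(t,x)=\lambda^{2\beta}u(t_0+\lambda^2t,x_0+\lambda x)$. The definition of
$\Lambda$ gives $|v|\le2^{1+\beta}$ on $[-T',0]$, and $\|v(0)\|_\infty=1$.

On the rescaled domain, Duhamel's formula gives
$\|S(\tau_0)v(-\tau_0)\|_\infty\ge1-C\tau_0\ge3/4$ for a fixed small $\tau_0$. By
\eqref{gauss}, we can therefore choose $x_0$ so that
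\[
C\tau_0^{-N/2}\int e^{-c|y|^2/\tau_0}|v(-\tau_0,y)|\,dy\ge\tfrac12 .
\]
Since $|v|\le 2^{1+\beta}$, the region $|y|>L$ contributes at most $1/4$ for a fixed large
$L$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Reduction of Theorem \ref{thm1}}\label{sec:red}

It suffices to bound $T'$ in Lemma \ref{rescale} independently of $u$ and $T$,
where under (B) we may assume $T\le1$.

Indeed, such a bound gives \eqref{ubA} for regular solutions or, after time
translation, \eqref{ubB}. Regular solutions are therefore global. For
$u_0\in L^\infty$, consider the solutions with data $u_0\mathbf 1_{B(0,n)}$. They
are uniformly bounded, by the local theory for small times and by \eqref{ubA} or
\eqref{ubB} afterwards. By \eqref{diff} they converge in the weighted norm, locally
uniformly in time. By dominated convergence the limit solves \eqref{cgl}, and it
obeys the same bounds.

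\section{A monotonicity formula on arbitrary open sets}\label{sec:A}

Put $k=\frac{N-2}2$. For $\sigma>0$ define
\[
\phi_\sigma(x)=e^{-|x|^2/(4\sigma)},\qquad
\cE_\sigma(u)=\int\phi_\sigma\Bigl(e(u)+\frac k{4\sigma}|u|^2\Bigr).
\]
We abbreviate $Y=x\cdot\nabla u$ and $P=Y+ku$.

\begin{proposition}\label{mono1}
Let $p>1$, and let $u$ be a regular solution on $[-T,0]\times\Omega$, where
$\Omega$ is any open set. Put $\sigma=-t/a$, $\phi=\phi_\sigma$ and
$\cE=\cE_\sigma(u(t))$. For almost every $t\in(-T,0)$,
\begin{equation}\label{identity}
\begin{aligned}
\frac{d\cE}{dt}+\frac k\sigma\cE=-\int\phi\,\biggl\{
&a\Bigl|u_t-\frac{P-kzu}{4a\sigma}\Bigr|^2+\frac{|P-k\bar zu|^2}{16a\sigma^2}\\
&+\frac{|x|^2|\nabla u|^2-|Y|^2}{8a\sigma^2}
+\Bigl(\frac{|x|^2}{4a\sigma^2}+\frac{k(p-1)}{2\sigma}\Bigr)F(u)\biggr\}.
\end{aligned}
\end{equation}
Each of the four terms in braces is nonnegative.
\end{proposition}

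\begin{proof}
We have $\nabla\phi=-\frac x{2\sigma}\phi$ and
$\phi_t=-\frac{|x|^2}{4a\sigma^2}\phi$. By \eqref{energy},
\begin{equation}\label{m1}
\frac d{dt}\int\phi\,e(u)=\int\phi\Bigl[-\frac{|x|^2}{4a\sigma^2}e(u)-a|u_t|^2
+\frac1{2\sigma}\ip{u_t}Y\Bigr].
\end{equation}
The zero extension of $u$ lies in $H^1(\R^N)$, so
$\int\operatorname{div}(x\phi|u|^2)=0$. This says that
\[
\int\phi\Bigl(1-\frac{|x|^2}{4\sigma}\Bigr)|u|^2=-\int\phi\ip Pu .
\]
Consequently
\begin{equation}\label{m2}
\frac d{dt}\int\frac k{4\sigma}\phi|u|^2
=\int\phi\Bigl[-\frac k{4a\sigma^2}\ip Pu+\frac k{2\sigma}\ip{u_t}u\Bigr].
\end{equation}
Next, test $\bar zu_t=\Delta u-f(u)$ with $\phi u$. By \eqref{ibp},
\[
\int\phi\bigl(|\nabla u|^2+|u|^{p+1}\bigr)
=\int\phi\Bigl[-\ip{u_t}{zu}+\frac1{2\sigma}\ip Yu\Bigr].
\]
Since $|\nabla u|^2+|u|^{p+1}=2e(u)+(p-1)F(u)$, we get
\begin{equation}\label{m3}
\frac k\sigma\cE=\int\phi\Bigl[-\frac k{2\sigma}\ip{u_t}{zu}
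+\frac k{4\sigma^2}\ip Pu-\frac{k(p-1)}{2\sigma}F(u)\Bigr].
\end{equation}
Adding \eqref{m1}--\eqref{m3}, we find that the left side of \eqref{identity} equals
\[
\int\phi\Bigl[-a|u_t|^2+\frac{\ip{u_t}{P-kzu}}{2\sigma}
-\frac{k(1-a)}{4a\sigma^2}\ip Pu-\frac{|x|^2}{4a\sigma^2}e(u)
-\frac{k(p-1)}{2\sigma}F(u)\Bigr].
\]
Completing the square in $u_t$ leaves the term $|P-kzu|^2/(16a\sigma^2)$. Because
$|z|=1$ and $Y=P-ku$,
\[
|P-kzu|^2+|P-k\bar zu|^2=2|P|^2+2k^2|u|^2-4ka\ip Pu=2|Y|^2+4k(1-a)\ip Pu .
\]
Substituting for $|P-kzu|^2$ cancels the terms in $\ip Pu$ and gives
\eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} under {\rm(A)}]
Let $v$ and $T'$ be as in Lemma \ref{rescale}. We may assume $T'>4$. Define
\[
W(\tau)=\tau^{1-s_c}\,\cE_{\tau/a}\bigl(v(-\tau)\bigr),\qquad0<\tau<T'.
\]
This quantity is scale invariant: replacing $v$ by
$\lambda^{2\beta}v(\lambda^2t,\lambda x)$ replaces $W(\tau)$ by $W(\lambda^2\tau)$.
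Hypothesis (A) says that $(s_c-1)/\tau\le ka/\tau=k/\sigma$. Hence Proposition
\ref{mono1} gives
\begin{equation}\label{Wprime}
W'(\tau)\ge c\,\tau^{-s_c}\int\phi_{\tau/a}|v(-\tau)|^{p+1}\ge0 .
\end{equation}
We claim that for some $\delta=\delta(N,p,z)>0$,
\begin{equation}\label{claim}
W(\tau)\le C\min\{1,\,W(3\tau)-W(\tau)\}^\delta\qquad\text{whenever }4\tau<T'.
\end{equation}
The constants in Lemma \ref{local} and \eqref{Wprime} are independent of the
solution and the domain, so by scaling we may take $\tau=1$. Put $D=W(3)-W(1)$.
For $j\in\mathbb Z^N$, $x\in B(j,2\sqrt N)$ and $1\le\tau\le3$,
\[
c\,e^{-|j|^2}\le\phi_{\tau/a}(x)\le Ce^{-c|j|^2}.
\]
Thus \eqref{Wprime} gives $m(j)\le Ce^{|j|^2}D$, where $m$ is defined as in Lemma
\ref{local} for $v$. That lemma also gives $m(j)\le C$. Therefore
$m(j)\le Ce^{\eps|j|^2}\min\{1,D\}^\eps$ for $0<\eps\le1$. The balls
$B(j,\sqrt N)$ cover $\R^N$, so for a fixed small $\eps$ the second estimate of
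Lemma \ref{local} yields
\[
W(1)\le\int_1^2W(\tau)\,d\tau\le C\sum_je^{-c|j|^2}m(j)^{\frac2{p+1}}
\le C\min\{1,D\}^{\frac{2\eps}{p+1}} .
\]
This proves \eqref{claim}.

By \eqref{nontrivial} and the mass term in $\cE$, we have $W(\tau_0)\ge c_1$ for
some $c_1=c_1(N,p,z)>0$. Suppose $4\cdot3^n\tau_0<T'$. By monotonicity and
\eqref{claim},
\[
W(3^{l+1}\tau_0)-W(3^l\tau_0)\ge(c_1/C)^{1/\delta}\quad(0\le l<n),
\qquad W(3^n\tau_0)\le C .
\]
Summing gives $n\le C(C/c_1)^{1/\delta}$. Hence $T'\le C(N,p,z)$, which is the
bound required in Section \ref{sec:red}.
\end{proof}

\section{A second monotonicity formula and a Liouville theorem}\label{sec:B}

Let $u$ be a bounded distributional solution of $u_t=z(\Delta u-f(u))$ on
$(-\infty,0)\times\R^N$. The map $f$ is $C^1$ with locally H\"older derivative. By
the interior $L^q$ and Schauder estimates for $\partial_t-z\Delta$, the functions
$\nabla^ju$ $(j\le3)$, $u_t$ and $\nabla u_t$ are bounded and continuous. This
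justifies the computations below.

\begin{proposition}\label{mono2}
Let $p>1$, let $\mu$ be given by \eqref{mu}, and put
\[
\gamma=\frac{Na}{2\mu},\qquad
I(\tau)=\int_{\R^N}\phi_{\mu^2\tau/a}\,e\bigl(u(-\tau)\bigr).
\]
Then $\tau^{-\gamma}I(\tau)$ is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
Write $e,f,F,Q$ for $e(u),f(u),F(u),Q(u)$, and sum over repeated indices. We have
\[
e_t=\ip{z\nabla\Delta u}{\nabla u}-\ip{z\nabla f}{\nabla u}+\ip{z\Delta u}f-a|f|^2 .
\]
Since $\ip{z\nabla f}{\nabla u}+\ip{z\nabla u}{\nabla f}=2aQ$, this becomes
\[
e_t=\partial_j\bigl[\ip{z\partial_{jl}u}{\partial_lu}+\ip{z\partial_ju}f\bigr]-a\cB,
\qquad\cB=|\nabla^2u|^2+|f|^2+2Q .
\]
With $z$ replaced by $1$, the expression in square brackets is $\partial_je$. Hence
\begin{equation}\label{bochner}
e_t=\mu\Delta e+\operatorname{div}J-a\cB,\qquad
J_j=\ip{(z-\mu)\partial_{jl}u}{\partial_lu}+\ip{(z-\mu)\partial_ju}f .
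\end{equation}
We claim that
\begin{equation}\label{flux}
|J|^2\le4\mu(\mu-a)\,e\,\cB .
\end{equation}
The second term of $J$ vanishes where $u=0$. Where $\rho=|u|>0$, write
$\nabla u=\frac u\rho(\xi+i\eta)$ with $\xi,\eta\in\R^N$. Then
$Q=\rho^{p-1}(p|\xi|^2+|\eta|^2)$, and the second term of $J$ is
\[
\rho^p\bigl((a-\mu)\xi-b\eta\bigr)=-\kappa b\rho^p\eta+Z,\qquad
Z=\rho^p\bigl((a-\mu)\xi-(1-\kappa)b\eta\bigr).
\]
We have $\frac{p+1}p\le4$, and $(p+1)(1-\kappa)^2\le4$ by \eqref{mu}. By the
Cauchy--Schwarz inequality,
\[
|Z|^2\le(p+1)\Bigl(\frac{(a-\mu)^2}p+(1-\kappa)^2b^2\Bigr)FQ\le4|z-\mu|^2FQ .
\]
Therefore, at every point,
\[
|J|\le|z-\mu||\nabla u||\nabla^2u|+\kappa|b||\nabla u||f|
+|z-\mu|\sqrt{2F}\sqrt{2Q}.
\]
A second use of Cauchy--Schwarz gives $|J|^2\le2(|z-\mu|^2+\kappa^2b^2)\,e\,\cB$.
Since $\kappa^2b^2=\mu^2-1$, we have $|z-\mu|^2+\kappa^2b^2=2\mu(\mu-a)$. This
proves \eqref{flux}.

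Now let $\phi=\phi_\sigma$ with $\sigma=-\mu^2t/a$. By \eqref{bochner},
\eqref{flux} and Young's inequality,
\begin{align*}
\frac d{dt}\int\phi e
&\le\int\Bigl[\phi_t+\mu\Delta\phi+\frac{\mu(\mu-a)}a\frac{|\nabla\phi|^2}\phi\Bigr]e\\
&=\int\Bigl[\Bigl(-\frac{\mu^2}a+\mu+\frac{\mu(\mu-a)}a\Bigr)\frac{|x|^2}{4\sigma^2}
-\frac{N\mu}{2\sigma}\Bigr]\phi e
=-\frac\gamma{|t|}\int\phi e .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{liouville}
If $s_c<1+\frac{Na}{2\mu}$, every bounded distributional solution on
$(-\infty,0)\times\R^N$ vanishes.
\end{corollary}

\begin{proof}
By Proposition \ref{mono2}, and by Lemma \ref{local} summed over
$y\in\mathbb Z^N$, we have $I(1)\le\int_1^2I\le C$. The constant is independent of
the solution, so scaling gives $I(\tau)\le C\tau^{s_c-1}$ for all $\tau>0$. The
function $\tau^{-\gamma}I(\tau)$ is thus nonnegative, nondecreasing, and tends to
$0$ as $\tau\to\infty$. It vanishes identically, and so does $u$.
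\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} under {\rm(B)}]
Suppose that $T'$ is unbounded over regular solutions with $T\le1$. Lemma
\ref{rescale} gives solutions $v_n$ on $[-T_n',0]\times\Omega_n$ satisfying
\eqref{nontrivial}, where
\[
T_n'\to\infty,\qquad\Omega_n=\lambda_n^{-1}(\Omega-x_n),\qquad\lambda_n\to0 .
\]
Each $\Omega_n$ meets $B(0,L)$, and $\partial\Omega$ is empty or compact and $C^1$.
After passing to a subsequence, $\Omega_n$ therefore converges to a set $H$ that is
either $\R^N$ or an open half-space. The convergence means that each compact subset
of $H$ eventually lies in $\Omega_n$, and each compact subset of
$\R^N\setminus\overline H$ is eventually disjoint from $\Omega_n$.

By interior estimates, a further subsequence converges locally uniformly in
$(-\infty,0)\times H$ to a bounded solution $v$, which we extend by zero. By
dominated convergence, $\int_{B(0,L)}|v(-\tau_0)|^2\ge c_0$. If $H=\R^N$, this
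contradicts Corollary \ref{liouville}.

Suppose $H$ is a half-space, and let $R$ be the reflection in $\partial H$. By
Lemma \ref{local} and time translation, $\nabla v_n$ is bounded in
$L^2_{\rm loc}((-\infty,0)\times\R^N)$. Hence the gradient of the extended
function $v$ lies in this space. Put $\tilde v=v-v\circ R$. As $f$ is odd, the weak
form of the equation for $\tilde v$ with a test function $\psi$ equals the weak form
for $v$ on $H$ with the test function $\psi-\psi\circ R$. The latter function
vanishes on $\partial H$, so it is admissible by approximation. Thus $\tilde v$ is a
nonzero bounded solution on $(-\infty,0)\times\R^N$, again a contradiction.
\end{proof}

\section{The critical Lebesgue space: proof of Theorem \ref{thm2}}

\subsection*{Existence and continuous dependence}

Fix $q$ with $\max\{r,p\}<q<pr$. Put
$\alpha=\frac N2(\frac1r-\frac1q)=\beta(1-\frac rq)$, so that $0<\alpha p<1$. For
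$0<T\le\infty$ define
\[
[u]_T=\sup_{0<t<T}t^\alpha\|u(t)\|_q,\qquad
\|u\|_{X_T}=[u]_T+\sup_{0<t<T}t^\beta\|u(t)\|_\infty .
\]
For $h=\cG(f(u)-f(\tilde u))$ we have, uniformly in $T$,
\begin{align}
[h]_T+\sup_{t<T}\|h(t)\|_r&\le C([u]_T+[\tilde u]_T)^{p-1}[u-\tilde u]_T,\label{kato1}\\
\|h\|_{X_T}&\le C(\|u\|_{X_T}+\|\tilde u\|_{X_T})^{p-1}\|u-\tilde u\|_{X_T}.\label{kato2}
\end{align}
To see this, estimate $f(u)-f(\tilde u)$ in $L^{q/p}$ and apply \eqref{smooth}.
For the $L^\infty$ bound, estimate it in $L^\infty$ instead when $s>t/2$. The
resulting time integrals are
\begin{gather*}
\int_0^t(t-s)^{-r/q}s^{-\alpha p}ds=Ct^{-\alpha},\qquad
\int_0^t(t-s)^{\alpha p-1}s^{-\alpha p}ds=C,\\
\int_0^{t/2}(t-s)^{-\frac{Np}{2q}}s^{-\alpha p}ds+\int_{t/2}^ts^{-\beta p}ds=Ct^{-\beta}.
\end{gather*}
Also $\|S(\cdot)u_0\|_{X_T}\le C\|u_0\|_r$, and by density this norm tends to $0$ as
$T\to0$.

For small $T$, contraction in $X_T$ gives a solution with
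$\|u\|_{X_{T_1}}\le2\|S(\cdot)u_0\|_{X_{T_1}}$ for all $T_1\le T$. By
\eqref{kato1} and \eqref{diff}, it is continuous in $L^r$. The same $T$ works on an
$L^r$ neighbourhood of $u_0$, and the dependence on the data is Lipschitz there.
The solution is bounded at positive times, so Theorem \ref{thm1} continues it
globally. Continuous dependence at later times follows from \eqref{diff}. If
$\|u_0\|_r$ is small, we may take $T=\infty$, and we obtain
\begin{equation}\label{small}
\|u(t)\|_r+t^\beta\|u(t)\|_\infty\le C\|u_0\|_r\qquad(t>0).
\end{equation}

\subsection*{Uniqueness}

Let $u$ be any solution in the stated class. Apply Theorem \ref{thm1} starting at
time $\eps$, and let $\eps\to0$. This shows that $u$ obeys \eqref{ubA} or
\eqref{ubB}. For $g\in C_c^\infty(\Omega)$, interpolating the norms of $u(t)-g$
between $L^r$ and $L^\infty$ gives
\[
\limsup_{t\to0}t^\alpha\|u(t)\|_q\le C\|u_0-g\|_r^{r/q},
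\]
where $C$ may depend on $\Omega$ under (B). Hence $[u]_T\to0$ as $T\to0$. In
particular, Duhamel's formula holds from time $0$. By \eqref{kato1}, two such
solutions with the same data agree for a short time. They agree afterwards by
uniqueness of bounded solutions.

\subsection*{Decay}

After a time shift we may assume $u_0\in L^r\cap L^\infty$. Fix a small $\eps>0$.
Choose $n$ so that $w_0=u_0\mathbf 1_{\{|x|>n\}}$ has $\|w_0\|_r\le\eps$. Let $w$
be the solution with data $w_0$, and put $v=u-w$. Then $v(0)\in L^2$, so
$v\in C_tL^2$ by \eqref{diff}. We use the pointwise inequality
\[
-\ip{z(f(v+w)-f(w))}v\le C|w|^{p-1}|v|^2 .
\]
It is clear when $|v|\le M|w|$, for any fixed $M$. When $|v|>M|w|$ with $M$ large,
the left side is at most $-a|v|^{p+1}+C|v|^p|w|\le0$.

Testing the equation for $v$ with $v$, and applying \eqref{small} to $w$, we get
\[
\frac12\frac d{dt}\|v\|_2^2+a\|\nabla v\|_2^2\le\frac\delta t\|v\|_2^2,
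\qquad\delta=C\eps^{p-1}.
\]
Thus $\|v(t)\|_2=O(t^\delta)$ and $\int_T^{2T}\|\nabla v\|_2^2=O(T^{2\delta})$ at
infinity. So there are times $t_j\to\infty$ with
$\|\nabla v(t_j)\|_2=O(t_j^{\delta-1/2})$.

Put $r_1=\min\{r,\frac{2N}{N-2}\}>2$ and
$\vartheta=N(\frac12-\frac1{r_1})\in(0,1]$. By the Sobolev inequality and
interpolation, $\|v(t_j)\|_{r_1}=O(t_j^{\delta-\vartheta/2})$. This tends to $0$ if
$\eps$ is small. By Theorem \ref{thm1}, $v$ is bounded uniformly in time, so
$\|v(t_j)\|_r\to0$ as well. Hence $\|u(t_j)\|_r\le C\eps$ for large $j$. Applying
\eqref{small} from such a time gives
\[
\limsup_{t\to\infty}\bigl(\|u(t)\|_r+t^\beta\|u(t)\|_\infty\bigr)\le C\eps .
\]
Letting $\eps\to0$ completes the proof.\qed

\section{The energy-critical case: proof of Theorem \ref{thm3}}

Here $s_c=1$, so (A) holds. Also $r=p+1=\frac{2N}{N-2}$, so $\dot H^1_D\subset L^r$.
Let $u$ be the solution given by Theorem \ref{thm2}. It satisfies \eqref{ubA}.

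\subsection*{The space-time bound}

Suppose first that $u_0\in C_c^\infty(\Omega)$. By \eqref{energy} and \eqref{ibp}
with $\phi=1$,
\begin{equation}\label{dissip}
-\frac d{dt}E(u)=a\|\Delta u-f(u)\|_2^2
=a\int\bigl(|\Delta u|^2+2Q(u)+|f(u)|^2\bigr)\ge a\int|u|^{2p}.
\end{equation}
Thus $\iint|u|^{2p}\le E(u_0)/a$, and $2p=\frac{2(N+2)}{N-2}$. The bound extends to
all $u_0\in\dot H^1_D$ by continuous dependence in $L^r$ and Fatou's lemma.

\subsection*{Continuity and decay}

By the spectral theorem and density, $S$ is a strongly continuous contraction
semigroup on $\dot H^1_D$, and $S(t)\to0$ strongly as $t\to\infty$. For
$h\in L^2_{t,x}$ we have $\cG h\in C_tH^1_0$. Testing its equation with
$-\Delta\cG h$ gives
\begin{equation}\label{linH1}
\sup_t\|\nabla\cG h(t)\|_2^2\le\frac1{2a}\|h\|_{L^2_{t,x}}^2 .
\end{equation}
Since $f(u)\in L^2((0,\infty)\times\Omega)$, it follows that
$u\in C([0,\infty);\dot H^1_D)$. Moreover, for $t>T$,
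\[
\|\nabla u(t)\|_2\le\|\nabla S(t-T)u(T)\|_2+C\|f(u)\|_{L^2((T,\infty)\times\Omega)} .
\]
Letting $t\to\infty$ and then $T\to\infty$ proves the decay.

\subsection*{Uniqueness}

Let $u,\tilde u\in C([0,T];\dot H^1_D)$ be solutions with the same data, and put
$d=u-\tilde u$. Then $f(u)-f(\tilde u)\in C_tL^{2N/(N+2)}\subset C_tH^{-1}$. Hence
$d\in C_tL^2\cap L^2_tH^1_0$, and
\[
\frac12\frac d{dt}\|d\|_2^2+a\|\nabla d\|_2^2\le\int V|d|^2,\qquad
V=C(|u|+|\tilde u|)^{p-1}\in C([0,T];L^{N/2}).
\]
By compactness, $\sup_t\|V\mathbf 1_{\{V>M\}}\|_{N/2}\to0$ as $M\to\infty$. For
large $M$, the Sobolev inequality bounds the right side by
$a\|\nabla d\|_2^2+M\|d\|_2^2$. Gronwall's inequality gives $d=0$.

\subsection*{Lipschitz dependence}

As in \cite{Gi}, estimate \eqref{smooth} implies
\[
\|S(\cdot)g\|_{L^{2p}_{t,x}}\le C\|g\|_r,\qquad
\|\cG h\|_{L^{2p}_{t,x}}\le C\|h\|_{L^2_{t,x}} .
\]
The first bound follows by Marcinkiewicz interpolation, because
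$\frac N2(\frac1r-\frac1{2p})=\frac1{2p}$ and $r<2p$. The second is the
Hardy--Littlewood--Sobolev inequality in time, with kernel $t^{-N/(N+2)}$.

Let $u,\tilde u$ have initial energies at most $E_0$. Split $[0,\infty)$ into at
most $C(E_0,\eps)$ consecutive intervals on which $|u|+|\tilde u|$ has
$L^{2p}_{t,x}$ norm at most $\eps$. Let $d_j$ be the $L^{2p}_{t,x}$ norm of
$u-\tilde u$ on the $j$th interval. Then
\[
d_j\le C\|u_0-\tilde u_0\|_r+C\eps^{p-1}\sum_{l\le j}d_l .
\]
Fix $\eps$ with $C\eps^{p-1}\le\frac12$. Induction on $j$ and H\"older's inequality
give $\|f(u)-f(\tilde u)\|_{L^2_{t,x}}\le C(E_0)\|u_0-\tilde u_0\|_r$. The claim
now follows from \eqref{linH1} and the Sobolev inequality.\qed

\section{Unequal coefficients}\label{sec:unequal}

Consider $u_t=z_1\Delta u-z_2f(u)$, where $\Re z_1,\Re z_2>0$ and
$\Im z_1\,\Im z_2>0$, as in \cite{HW}. Multiplying $u$ and $t$ by positive
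constants, we arrange that $\Im z_1=\Im z_2$ and $\min_j|z_j|=1$. The equation
becomes
\begin{equation}\label{general}
u_t=z(\Delta u-f(u))+\nu\Delta u-\nu'f(u),\qquad\nu,\nu'\ge0,
\end{equation}
where $|z|=1$ and $a=\Re z=\min_j\Re z_j/|z_j|$.

\begin{theorem}
Theorems \ref{thm1}--\ref{thm3} hold for \eqref{general}, with constants that may
also depend on $\nu$ and $\nu'$.
\end{theorem}

\begin{proof}
Equality of the two coefficients was needed only for \eqref{Wprime}, Proposition
\ref{mono2} and \eqref{dissip}. The other arguments use only that both have positive
real part. We check these three steps.

By \eqref{energy}, the time derivative of $\cE_\sigma(u)$ is $\cL(u_t,\sigma')$,
where
\[
\cL(h,s)=s\,\partial_\sigma\cE_\sigma(u)
+\int\phi_\sigma\Bigl\langle h,\,-\Delta u+f+\frac P{2\sigma}\Bigr\rangle
\]
is linear in $(h,s)$. The proof of Proposition \ref{mono1} is a computation at a
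fixed time. For every bounded $u$ in the domain of $\Delta$, it shows that
\[
\cL\bigl(z(\Delta u-f),-1/a\bigr)\le-\frac k\sigma\cE_\sigma
-\frac{k(p-1)}{2\sigma}\int\phi_\sigma F .
\]
The same computation with $z=1$ and $f=F=0$ bounds the quadratic part of
$\cL(\Delta u,-1)$ by $-k/\sigma$ times the quadratic part of $\cE_\sigma$. The
remaining part of $\cL(\Delta u,-1)$ is
\[
\int\bigl[(\Delta\phi_\sigma-\partial_\sigma\phi_\sigma)F-\phi_\sigma Q\bigr]
\le-\frac N{2\sigma}\int\phi_\sigma F .
\]
Hence $\cL(\Delta u,-1)\le-\frac k\sigma\cE_\sigma$. Finally,
$\cL(-f,0)=-\int\phi_\sigma(Q+|f|^2+\frac k{2\sigma}|u|^{p+1})\le0$. Take
$\sigma=(a^{-1}+\nu)\tau$, where $\tau=-t$. Since $(1+\nu)/\sigma\ge a/\tau$,
linearity gives \eqref{Wprime} with this $\sigma$ in place of $\tau/a$.

In \eqref{bochner}, the new terms in $e_t$ are
\[
\nu(\Delta e-|\nabla^2u|^2-Q)-\nu'(Q+|f|^2)\le\nu\Delta e .
\]
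With $\sigma=(\mu^2/a+\nu)\tau$, the proof of Proposition \ref{mono2} gives
\[
\frac d{dt}\int\phi_\sigma e\le-\frac{N(\mu+\nu)}{2\sigma}\int\phi_\sigma e
\le-\frac\gamma\tau\int\phi_\sigma e,
\]
where the last step uses $\mu\ge a$.

In \eqref{dissip}, the new terms in $-dE/dt$ are
$\nu\int(|\Delta u|^2+Q)+\nu'\int(|f|^2+Q)$, which are nonnegative.
\end{proof}

\end{document}
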